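\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title[Pair luminescence of excitons in Cu$_2$O]{Condensation of Excitons in Cu$_2$O: An Exact Criterion from the Pair Luminescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a luminescence criterion for Bose--Einstein condensation of paraexcitons that needs neither a mean-field approximation nor an assumed brightness of the condensate. For excitons with a repulsive contact interaction, the spectrum of counter-propagating photon pairs has a wing $C/\nu^4$ at large detuning $\nu$. We determine $C$ exactly for an arbitrary state. For a thermal gas in any trap, $C$ gives a rigorous lower bound on the condensate number, expressed through the physical scattering length and uniform in the cutoff of the interaction. For an extended gas, $C$ grows as the square of the observed volume if and only if a condensate is present. The work is theoretical and reports no new measurements.
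\end{abstract}

\maketitle

\section{Introduction}

The search for Bose--Einstein condensation (BEC) of excitons is more than sixty years old, and much of it has concerned the long-lived yellow paraexcitons of cuprous oxide (for a review, see \cite{snoke}). These can be collected in a strain trap and cooled below 1\,K \cite{yoshioka,stolz}. Their zero-phonon luminescence, however, comes from the photon wave number $k_0\approx30\,\mu$m$^{-1}$, whereas a condensate forms near $k=0$.

Stolz \textit{et al} \cite{stolz} therefore used indirect signatures: a kink in the integrated intensity and a bimodal spatial profile. They reproduced both with a mean-field theory in local density approximation \cite{semkat}, in which the condensate is given a weak luminescence of estimated strength. This shows that a condensate can explain the data. It does not exclude other explanations, and the unknown luminescence efficiency prevents a determination of the condensate number. The authors named a proof of macroscopic coherence as the main remaining task.

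Morita \textit{et al} \cite{morita} have since imaged a localised condensate component by mid-infrared absorption, which probes the density. Its small weight has been modelled by driven-dissipative kinetics \cite{ikeda}. For dark excitons with a magnetic moment, spin noise has been proposed as a probe \cite{gunnink}.

The closest earlier work is that of Lozovik and co-workers \cite{lozovik1,lozovik2}, continued in \cite{finite}. They observed that two condensed excitons can decay into two photons of opposite momenta, and that this process can be stimulated. The idea of using such pairs is theirs. These calculations assume a condensate and evaluate its anomalous Green function in the Bogoliubov or hydrodynamic approximation. An experiment needs the reverse inference, from the signal to the condensate. This is not automatic, since pair order and single-particle order are different properties \cite{nozieres}.

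Here we establish three results for the Hamiltonian used in \cite{stolz}, to all orders in the interaction:
\begin{enumerate}
\item an exact expression for the far wing of the pair spectrum;
\item a lower bound on the condensate number in a finite trap in terms of this wing and the scattering length;
\item for an extended gas, the equivalence of a macroscopic wing and BEC. In particular, no condensate can be dark in this channel, however strongly it is depleted.
\end{enumerate}
To our knowledge, these statements are new.

Section \ref{sec:det} defines the observable. Section \ref{sec:th} contains the results and their application to Cu$_2$O, and section \ref{sec:con} concludes. The longer proofs are given in the appendices.

\section{Detection scheme}\label{sec:det}

\subsection{Geometry}

Light is collected from opposite sides of the crystal into the spatial modes $f$ and $f^*$, where $f(\rr)=\sqrt{\chi(\rr)}\,\rme^{\rmi\mathbf{k}_0\cdot\rr}$. The function $0\le\chi\le1$ describes the field of view, and $v=\int\chi$ is its volume. The two modes couple to
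\be
A_1=\int f^*\psi ,\qquad A_2=\int f\psi ,
\ee
where $\psi$ is the exciton field.

Each detector selects a wave packet $w(t)\rme^{-\rmi\omega_jt}$. The gate $w$ is real and smooth, vanishes for $|t|>t_{\rm g}$, and obeys $\int w^2\rmd t=1$. The frequencies are counted from the excitonic gap and set to $\omega_{1,2}=\bar\omega\pm\nu$. We neglect the transit time of light through the cloud.

\subsection{Coincidence signal}

The exciton--photon coupling is weak and is treated in lowest order. The probability of finding one photon in each wave packet is then $W=\kappa^2\ev{B^\dagger B}$, with
\be\label{eq:B}
B=\int\!\!\int\rmd t_1\rmd t_2\,w(t_1)w(t_2)\,\rme^{\rmi\omega_1t_1+\rmi\omega_2t_2}\,{\cal T}[A_1(t_1)A_2(t_2)] .
\ee
Here ${\cal T}$ orders the times, and the operators evolve with the full exciton Hamiltonian. The constant $\kappa$ is the squared optical coupling of one mode. It also fixes the linear absorption, so it can be calibrated on the unexcited crystal. Our observable is the wing coefficient
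\be\label{eq:Cdef}
C=\lim_{\nu\to\infty}\hbar^2\nu^4W/\kappa^2 .
\ee

\section{Theory}\label{sec:th}

\subsection{Thermodynamics of the exciton gas}

As in \cite{stolz}, the excitons are bosons of mass $M$ with
\be\label{eq:H}
H=\int\psi^\dagger\Big(-\frac{\hbar^2\nabla^2}{2M}+V_{\rm ext}\Big)\psi+\frac U2\int\psi^\dagger\psi^\dagger\psi\psi .
\ee
Beyond mean field, a contact interaction needs a cutoff. We use the standard cubic grid of spacing $\ell$ \cite{mora} in a periodic box of side $L$. Integrals then mean $\ell^3\sum_\rr$, and $\nabla^2$ is the nearest-neighbour Laplacian. The bare coupling $U$ is related to the scattering length $a_{\rm s}$ by
\be\label{eq:U0}
\frac1{U_0}=\frac1U+0.2527\ldots\frac{M}{\hbar^2\ell},\qquad U_0=\frac{4\pi\hbar^2a_{\rm s}}M .
\ee
Every $0<U<\infty$ is allowed. Thus $\ell$ can be reduced to about $3.18\,a_{\rm s}$, where $U$ diverges.

By a thermal state we mean the grand canonical state
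\be\label{eq:rho}
\rme^{-\beta K}/Z,\qquad K=H-\int\mu(\rr)\psi^\dagger\psi,\qquad \beta=1/k_{\rm B}T .
\ee
Constant $\mu$ gives global equilibrium, and a varying $\mu(\rr)$ gives local equilibrium. We assume $k_{\rm B}T<\hbar^2/2Ma_{\rm s}^2$, which means $T\lesssim70$\,K in Cu$_2$O.

Let $\gamma(\rr,\rr')=\ev{\psi^\dagger(\rr)\psi(\rr')}$ and $n(\rr)=\gamma(\rr,\rr)$. Following Penrose and Onsager \cite{penrose}, the condensate number $N_0$ is the largest eigenvalue of $\gamma$. No broken symmetry is assumed.

\subsection{Theory of pair luminescence}

Define the pair operator and its gated average,
\be
\Delta=U\int\chi\,\psi^2,\qquad \Delta_w=\int\rmd t\,w(t)^2\rme^{2\rmi\bar\omega t}\Delta(t).
\ee

\noindent\textbf{Result I.} \textit{In any state with finite moments of the particle number, thermal or not,}
\be\label{eq:I}
W=\frac{\kappa^2C}{\hbar^2\nu^4}+\Or(\nu^{-5}),\qquad C=\ev{\Delta_w^\dagger\Delta_w}.
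\ee

To prove this, put $t_{1,2}=t\pm\sigma/2$ in (\ref{eq:B}). The phase becomes $2\bar\omega t+\nu\sigma$. The remaining factor $F(t,\sigma)$ has compact support and is smooth on either side of $\sigma=0$. Its two branches differ by $w(t_1)w(t_2)[A_1(t_1),A_2(t_2)]$. Since $A_1$ and $A_2$ commute at equal times, $F$ is continuous, and $\partial_\sigma F$ jumps by $w(t)^2[\dot A_1,A_2]$.

Only the term $U\psi^\dagger\psi\psi$ of $\rmi\hbar\dot\psi$ contributes to this commutator. Hence
\be
[\dot A_1,A_2]=\frac{\rmi}{\hbar}U\int f^*f\,\psi^2=\frac\rmi\hbar\Delta .
\ee
Three integrations by parts in $\sigma$ now give
\be
B=-\frac{\rmi}{\hbar\nu^2}\Delta_w+\Or(\nu^{-3}).
\ee
The remainder is bounded in the norm $\|X\|=\ev{X^\dagger X}^{1/2}$, because each one-sided derivative of $F$ is bounded by a polynomial in the particle number. This proves (\ref{eq:I}).

The photon momentum has cancelled in $\Delta$, so the wing probes exciton pairs of total momentum near zero. The relation is of the same kind as Tan's contact relations \cite{tan} and the moment sum rules for anomalous Green functions \cite{wagner}.

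The same coefficient governs the stimulated process. If mode 2 is seeded with a weak coherent beam, linear response replaces the time-ordered product by $\Theta(t_1-t_2)[A_1(t_1),A_2(t_2)]$. The two differ by the smooth term $A_2(t_2)A_1(t_1)$, whose transform decays faster than any power of $\nu$. So does the response term containing $A_2^\dagger$, which oscillates as $\rme^{2\rmi\nu t}$. Thus (\ref{eq:I}) also gives the number of photons returned at $\omega_1$ per seed photon.

\subsection{Results}

\subsubsection{Condensate number in a trap}

Let $\mu_{\rm m}\ge0$ be an upper bound on $\mu(\rr)-V_{\rm ext}(\rr)$. For any $s$ with $Ma_{\rm s}^2/\hbar^2<s\le\beta/2$, put
\be\label{eq:Us}
U_*=U_0\,\frac{\rme^{2\mu_{\rm m}s}}{1-a_{\rm s}\sqrt{M/\hbar^2s}},\qquad \theta=\frac{2s}\beta\le1 .
\ee
In a dilute gas, $s$ can be chosen so that $U_*$ is close to $U_0$.

Let $\tilde\chi$ be $\chi$ smoothed with the microscopic probability kernel defined in (\ref{eq:kernel}). It satisfies $0\le\tilde\chi\le1$ and $\int\tilde\chi=v$. The number of excitons in view, $\tilde N=\int\tilde\chi n$, is therefore at most the total number $N$.

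\medskip
\noindent\textbf{Result II.} \textit{In every state (\ref{eq:rho}), for every trap and cutoff,}
\be\label{eq:II}
\ev{\Delta^\dagger\Delta}\le2U_*^2\Big[\int\!\!\int\tilde\chi(\rr)\tilde\chi(\rr')\gamma(\rr,\rr')^2+2\theta\Big(\tilde N+\frac{vk_{\rm B}T}{U_0}\Big)\Big].
\ee
\textit{In global equilibrium, for every gate and every $\bar\omega$, it follows that}
\be\label{eq:N0}
N_0\ \ge\ \frac{C}{2U_*^2\tilde N}-2\theta\Big(1+\frac{vk_{\rm B}T}{U_0\tilde N}\Big).
\ee
\textit{This remains true with $N$ in place of $\tilde N$.}
\medskip

Inequality (\ref{eq:II}) is proved in \ref{app:trap}. Its essential feature is that the bare coupling in $\Delta$, which may be arbitrarily large, is replaced by $U_*$ on the right.

To obtain (\ref{eq:N0}), note that $\|\Delta_w\|\le\|\Delta\|$ in a stationary state. Moreover, the double integral equals
\be
\Tr(\tilde\chi\gamma\tilde\chi\gamma)\le N_0\Tr(\tilde\chi^2\gamma)\le N_0\tilde N\le N_0N .
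\ee

The prefactor 2 in (\ref{eq:II}) cannot be lowered. Take $U\to0$ in a fixed box, with $\mu$ below the lowest level and $s\propto U^{3/2}$. Then $U_*/U\to1$, $\tilde\chi\to\chi$ and $\theta/U_0\to0$. By Wick's theorem the ratio of the two sides tends to one.

\subsubsection{Extended gas}

Now let $V_{\rm ext}=0$, let $\mu$ be constant, and tune to $\hbar\bar\omega=\mu$. Send $L\to\infty$ along any sequence on which all equal-time correlation functions converge; such sequences exist by \ref{app:bulk}. Then enlarge the field of view as $\chi(\rr/R)$ with $R\to\infty$, where $\chi\ne0$ is continuous with compact support. In this order of limits, define
\be
n_0=\lim\frac1{v^2}\int\!\!\int\chi\chi\,\gamma,\qquad c=\lim\frac C{v^2}.
\ee
The first quantity is the condensate density. In the second, the upper and lower limits in $L$ lead to the same value.

\medskip
\noindent\textbf{Result III.} \textit{Both limits exist, and}
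\be\label{eq:III}
c>0\quad\Longleftrightarrow\quad n_0>0 .
\ee
\textit{Moreover, $n_0\ge c/(2U_*^2n)$. If $\gamma$ tends to a constant at large separation, then}
\be\label{eq:lin}
n_0\ge\frac{\sqrt{c/2}}{U_*}.
\ee

The proof is in \ref{app:bulk}. It requires neither small depletion nor well-defined quasiparticles, so (\ref{eq:III}) holds arbitrarily close to the transition.

\subsubsection{Estimates for Cu$_2$O}

The following estimates use the usual approximations and play no part in the proofs. From \cite{stolz} we take $M=2.6\,m_e$ and $a_{\rm s}=1.53$\,nm, so that $U_0=5.6\cdot10^{-4}\,\mu$eV\,$\mu$m$^3$. The trap curvatures are $0.1334$ (axial) and $0.0733\,\mu$eV/$\mu$m$^2$ (radial). The kinetic energy at $k_0$ is $\varepsilon_0\approx13.3\,\mu$eV.

For a long gate and $\hbar\bar\omega=\mu$, the anomalous Bogoliubov Green function (cf.\ \cite{lozovik1}) gives the coherent signal
\be\label{eq:bog}
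W\approx\kappa^2\hbar^2\Big|\int\chi\,\frac{U_0n^{\rm c}(\rr)}{(\hbar\nu)^2-E(k_0,\rr)^2}\Big|^2,
\ee
where $n^{\rm c}$ is the condensate density and $E^2=\varepsilon_0(\varepsilon_0+2U_0n^{\rm c})$. Hence $C\approx(U_0\int\chi n^{\rm c})^2$.

The condensed example of \cite{stolz} has $N=10^8$, $T=0.15$\,K and $N_{\rm c}=2\cdot10^7$ condensed excitons. In the bare trap, the Thomas--Fermi approximation gives $U_0n^{\rm c}(0)\approx8\,\mu$eV and $E\lesssim20\,\mu$eV. At $\hbar\nu=100\,\mu$eV, expression (\ref{eq:bog}) is thus within 10\% of its asymptote.

Allowing for the thermal mean field, we take $\mu_{\rm m}=10\,\mu$eV. The choice $s=0.004\,\mu$eV$^{-1}$ gives $U_*=1.26\,U_0$. With the whole cloud in view, the expected signal is $C\approx4\cdot10^{14}\,U_0^2$. By (\ref{eq:N0}), observing it would certify
\be
N_0\gtrsim1.2\cdot10^6 .
\ee
In an extended gas with these parameters, (\ref{eq:lin}) would certify 56\% of the actual condensate density.

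The signal is weak. With $\Gamma=\kappa N_{\rm c}/n^{\rm c}(0)$, we find $W\approx3\cdot10^{-13}\,(\Gamma/10^6\,{\rm s}^{-1})^2$ at this detuning. We have no measured value of $\Gamma$. For $\Gamma=10^6$\,s$^{-1}$, a seed of $1\,\mu$W would return about one photon per second.

\subsection{Discussion}

For comparison with the bimodal profile, consider an ideal gas in the same harmonic trap with $N=10^8$ at $T=0.6$\,K. Its critical number is $4.4\cdot10^8$, so it is far from condensation. Semiclassically, its fugacity is $z=0.265$, and the occupation at $k_0$ is
\be
\sum_{j\ge1}y^j\rme^{-j\beta V_{\rm ext}},\qquad y=z\rme^{-\beta\varepsilon_0}=0.205,
\ee
with $V_{\rm ext}$ counted from the trap bottom. Behind a narrow slit, the $j$th term has integrated weight proportional to $y^j/j$. The fraction of light in excess of the asymptotic Gaussian is therefore $1+y/\ln(1-y)=0.11$.

The significance threshold in \cite{stolz} was $0.05$, and the condensed example gave $0.07$. A fit to wings of finite extent need not return our value, so this does not refute that analysis. It does show that a central excess of this size can arise from Bose statistics alone.

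For the same normal gas, Wick's theorem gives, to leading order in $U_0$,
\be
C\le2U_0^2\Tr\gamma^2\approx2U_0^2N\Big[\frac{{\rm Li}_2(z)}{{\rm Li}_3(z)}-1\Big]\approx8\cdot10^6\,U_0^2 .
\ee
The wing separates the two examples by more than seven orders of magnitude.

\subsection{Local equilibrium}

The clouds in \cite{stolz} were described by a uniform temperature and a varying $\mu(\rr)$. Inequality (\ref{eq:II}) covers this case and requires only the bound $\mu_{\rm m}$ on the unknown profile. If the state at $t=0$ is (\ref{eq:rho}), then $\Delta_w\to\Delta$ as $t_{\rm g}\to0$. Hence (\ref{eq:N0}) holds for the short-gate limit of $C$.

A potential flow of the gas, or a phase mismatch of the optical modes, multiplies $\chi$ in $\Delta$ by a phase factor. This cannot increase $\ev{\Delta^\dagger\Delta}$, because the correlation functions of (\ref{eq:rho}) are non-negative (\ref{app:pos}). Neither effect can lead to a false claim of condensation.

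\section{Conclusions and Outlook}\label{sec:con}

We have shown that the far wing of the pair luminescence is a necessary and sufficient signature of BEC in a thermal exciton gas with contact repulsion. In a finite trap, it bounds the Penrose--Onsager condensate number from below. The luminescence efficiency of the condensate, left open in \cite{stolz}, does not enter.

These statements are exact within the model (\ref{eq:H}), which omits phonons and Auger decay during the gate. Results II and III also require a state of the form (\ref{eq:rho}). For strongly non-thermal states such as those of \cite{ikeda}, only Result I applies. The detuning at which the asymptote is reached has been estimated in Bogoliubov theory only.

Our analysis does not decide whether the clouds of \cite{stolz} were condensed, since the pair signal was not recorded. A seeded measurement, combined with a calibration of $\kappa$ by absorption, appears to be the most practical test.

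\appendix

\section{Positivity}\label{app:pos}

In the appendices we set $\ell=1$ and write $a_x=\psi(x)$, $\hat n_x=a_x^\dagger a_x$ and $J=\hbar^2/2M$. Each sector of fixed particle number is finite-dimensional, and $U>0$ makes all traces converge.

Write $X\preceq Y$ if every matrix element of $Y-X$ in the occupation basis is non-negative. A \emph{monomial} is a product of operators $a_x$ and $a_y^\dagger$; every monomial is $\succeq0$. The off-diagonal elements of $K$ are non-positive, so $\rme^{-\tau K}\succeq0$ for $\tau\ge0$. Consequently, monomials have non-negative thermal averages.

Define
\be
\ev{X;Y}=Z^{-1}\Tr\big[\rme^{-2sK}X\rme^{-(\beta-2s)K}Y^\dagger\big],\qquad G_{xy}=\ev{a_x;a_y}.
\ee
We need the auxiliary inequality
\be\label{eq:leb}
\ev{a_xa_y;a_{x'}a_{y'}}\le G_{xx'}G_{yy'}+G_{xy'}G_{yx'} .
\ee
It is a bosonic form of the Lebowitz inequality \cite{lebowitz} and follows by the method of duplicate variables \cite{ginibre}; see \cite{miyao} for related quantum inequalities. We claim no originality for this tool and include its proof for completeness.

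Take an independent copy $a'$ of the system, and set $b=(a+a')/\sqrt2$ and $d=\rmi(a-a')/\sqrt2$. The quadratic part of $K+K'$ keeps its form. On each site,
\be
\fl a^{\dagger2}a^2+a'^{\dagger2}a'^2=\case12(b^{\dagger2}b^2+d^{\dagger2}d^2)+2b^\dagger b\,d^\dagger d-\case12(b^{\dagger2}d^2+d^{\dagger2}b^2).
\ee
Thus $K+K'$ also has non-positive off-diagonal elements in the occupation basis of $b$ and $d$. It follows that $\ev{b_xb_y;d_{x'}d_{y'}}\ge0$ in the doubled system. Expanding in $a$ and $a'$, and using number conservation in each copy, this quantity equals one half of the right side of (\ref{eq:leb}) minus one half of the left side.

We also need the operator inequalities
\be\label{eq:G}
0\le G\le\gamma+\theta .
\ee
For a normalised mode operator $X$, the function $Z^{-1}\Tr[\rme^{-\tau K}X\rme^{-(\beta-\tau)K}X^\dagger]$ is a positive sum of exponentials in $\tau$, and hence convex. It equals $\ev{X^\dagger X}$ at $\tau=0$ and $\ev{X^\dagger X}+1$ at $\tau=\beta$. Evaluation at $\tau=2s$ gives (\ref{eq:G}).

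\section{Proof of the bound in a trap}\label{app:trap}

\subsection*{Removal of the short-range correlation}

For symmetric $\varphi(x,y)\ge0$, let $P(\varphi)=\sum\varphi(x,y)a_xa_y$. Introduce the two-body operator
\be
h_2=-J\nabla_x^2-J\nabla_y^2+U\delta_{xy}-2\mu_{\rm m}.
\ee
Direct calculation gives $[P(\varphi),K]=P(h_2\varphi)+Y(\varphi)$, where
\be
Y(\varphi)=\sum\varphi(x,y)\,[U(\hat n_x+\hat n_y)+\eta_x+\eta_y]\,a_xa_y\succeq0
\ee
and $\eta=V_{\rm ext}-\mu+\mu_{\rm m}\ge0$.

Choose $\varphi_0=U\chi(x)\delta_{xy}$, so that $P(\varphi_0)=\Delta$. Let $\varphi_\tau=\rme^{-\tau h_2}\varphi_0\ge0$. Then
\be
\frac{\rmd}{\rmd\tau}\,\rme^{-\tau K}P(\varphi_\tau)\rme^{-(s-\tau)K}=\rme^{-\tau K}Y(\varphi_\tau)\rme^{-(s-\tau)K}\succeq0 .
\ee
With $\Phi=\varphi_s$, integration gives $0\preceq\Delta\rme^{-sK}\preceq\rme^{-sK}P(\Phi)$. We insert this relation and its adjoint into
\be
Z\ev{\Delta^\dagger\Delta}=\Tr\big[\Delta\rme^{-sK}\rme^{-(\beta-2s)K}\rme^{-sK}\Delta^\dagger\big].
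\ee
Regarding $\Phi$ as a symmetric matrix and using (\ref{eq:leb}) and (\ref{eq:G}), we obtain
\begin{eqnarray}
\ev{\Delta^\dagger\Delta}&\le&\ev{P(\Phi);P(\Phi)}\le2\Tr(\Phi G\Phi G)\nonumber\\
&\le&2\big[\Tr(\Phi\gamma\Phi\gamma)+2\theta\Tr(\gamma\Phi^2)+\theta^2\Tr\Phi^2\big].\label{eq:three}
\end{eqnarray}
The last step holds because $\Tr(\Phi X\Phi Y)\ge0$ for positive operators $X$ and $Y$.

\subsection*{The two-body problem}

The relative motion is governed by $h=-2J\nabla^2+U\delta_0$. Put
\be
\fl Q(\tau)=\sum_x\rme^{-\tau h}(0,x),\qquad q(\tau)=\rme^{-\tau h}(0,0),\qquad p(\tau)=\rme^{2J\tau\nabla^2}(0,0).
\ee
The product $UQ$ is the lattice analogue of Smoluchowski's time-dependent reaction rate. Since $Q'=-Uq\le0$, Duhamel's formula gives
\be
Q(s)=1-U\int_0^sp(\tau)Q(s-\tau)\rmd\tau\le1-UQ(s)\int_0^sp(\tau)\rmd\tau .
\ee

By the sum over periodic images, $p\ge p_\infty=[\rme^{-4J\tau}I_0(4J\tau)]^3$. Equation (\ref{eq:U0}) is the two-body relation $1/U_0=1/U+\int_0^\infty p_\infty\rmd\tau$. The bound $\sqrt x\,\rme^{-x}I_0(x)\le0.469$ for $x\ge0$ \cite{baillon}, together with $U_0=8\pi Ja_{\rm s}$, yields
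\be
U_0\int_s^\infty p_\infty\rmd\tau\le2\pi(0.469)^3\frac{a_{\rm s}}{\sqrt{Js}}<\frac{a_{\rm s}}{\sqrt{2Js}} .
\ee
Therefore
\be\label{eq:UQ}
\rme^{2\mu_{\rm m}s}UQ(s)\le\rme^{2\mu_{\rm m}s}\Big[\frac1{U_0}-\int_s^\infty p_\infty\rmd\tau\Big]^{-1}\le U_* .
\ee

The smoothed field of view is defined by
\be\label{eq:kernel}
\tilde\chi=k*\chi,\qquad k(x)=\frac{\sum_y\rme^{-sh_2}(x,y;0,0)}{\rme^{2\mu_{\rm m}s}Q(s)} .
\ee
Here $k\ge0$ and $\sum k=1$. By (\ref{eq:UQ}), the row sums of $\Phi$ satisfy
\be
\rho(x)=\sum_y\Phi(x,y)\le U_*\tilde\chi(x)\le U_* .
\ee

\subsection*{The three traces}

In the first trace of (\ref{eq:three}) we use $\gamma_{xx'}\gamma_{yy'}\le(\gamma_{xx'}^2+\gamma_{yy'}^2)/2$, which gives
\be
\Tr(\Phi\gamma\Phi\gamma)\le\sum\rho(x)\rho(x')\gamma_{xx'}^2\le U_*^2\sum\tilde\chi(x)\tilde\chi(x')\gamma_{xx'}^2 .
\ee
In the second we use $\gamma_{yy'}\le[n(y)+n(y')]/2$, which gives
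\be
\Tr(\gamma\Phi^2)\le\sum\rho(x)\Phi(x,y)n(y)\le U_*^2\tilde N .
\ee

For the third, we write $\Tr\Phi^2=(\varphi_0,\rme^{-2sh_2}\varphi_0)$, bound one factor $\chi$ by 1, and sum over the centre of mass. Since $h\ge0$, the function $q$ decreases, so $sUq(2s)\le Q(s)-Q(2s)\le Q(s)$. Using (\ref{eq:UQ}) and $\rme^{2\mu_{\rm m}s}\le U_*/U_0$, we find
\be
\Tr\Phi^2\le vU^2\rme^{4\mu_{\rm m}s}q(2s)\le\frac{vU_*^2}{U_0s}.
\ee
As $\theta/s=2k_{\rm B}T$, these three estimates turn (\ref{eq:three}) into (\ref{eq:II}).

\section{Proof of the equivalence}\label{app:bulk}

\subsection*{Estimates uniform in the volume}

For an operator $X$ and eigenstates $i,j$ of $K$, let the measure $\lambda$ have weight $Z^{-1}\rme^{-\beta K_i}|X_{ji}|^2$ at $E=K_i-K_j$. Then
\be
\ev{X^\dagger[X,K]}=\int E\,\rmd\lambda,\qquad\ev{[X,X^\dagger]}=\int(\rme^{\beta E}-1)\rmd\lambda ,
\ee
so that $\beta\ev{X^\dagger[X,K]}\le\ev{[X,X^\dagger]}$.

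We apply this to $X=a_x^m$. With $e$ running over the six neighbour vectors,
\be
\fl [a_x^m,K]=m\Big[U\hat n_x+\frac{U(m-1)}2+6J-\mu\Big]a_x^m-mJa_x^{m-1}\sum_ea_{x+e}.
\ee
The first term contributes $mU\ev{(a_x^\dagger)^{m+1}a_x^{m+1}}$. By H\"older's inequality and translation invariance, all other terms are bounded by a constant times $1+\ev{\hat n_x^m}$. Hence
\be
\ev{\hat n_x^{m+1}}\le c_m\big(1+\ev{\hat n_x^{m+1}}^{m/(m+1)}\big),
\ee
with $c_m$ independent of $L$. All moments are therefore bounded. The averages of monomials of a given degree are then bounded uniformly in their sites and in $L$, and convergent subsequences exist.

Next, the inequality $|\rme^x-1|\ge|x|/(1+|x|)$ and the Cauchy--Schwarz inequality give
\be\label{eq:comm}
\|[X,K]\|^2=\int E^2\rmd\lambda\le m_1/\beta+\sqrt{m_1m_3},
\ee
where $m_j=\int E^j(\rme^{\beta E}-1)\rmd\lambda$. Here $m_1=\ev{[[X,K],X^\dagger]}$, and $m_3$ is the same expression with $[X,K]$ in place of $X$.

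For a local polynomial $A$ with translates $A_x$, put $\bar A=v^{-1}\sum_x\chi(x/R)A_x$. Operators with disjoint supports commute, so $m_1$ and $m_3$ are $\Or(1/v)$ for $X=\bar A$. Thus, uniformly in $L$,
\be\label{eq:slow}
\|[\bar A,K]\|^2=\Or(1/v).
\ee

\subsection*{Existence of the limits and sufficiency}

In the limit state, complete the local polynomials to a Hilbert space with scalar product $(A,A')=\ev{A^\dagger A'}$. Translations act unitarily. By von Neumann's mean ergodic theorem, $\bar A\to\Pi A$ as $R\to\infty$, where $\Pi$ projects onto the invariant vectors. In particular, $n_0=\|\Pi a_0\|^2$, where $a_0$ is the field at the origin.

At $\hbar\bar\omega=\mu$, we have $\rme^{2\rmi\bar\omega t}\Delta(t)=\rme^{\rmi Kt/\hbar}\Delta\rme^{-\rmi Kt/\hbar}$. Equation (\ref{eq:slow}) gives $\|\Delta_w-\Delta\|\le t_{\rm g}\|[\Delta,K]\|/\hbar=\Or(\sqrt v)$, and so
\be\label{eq:c}
c=U^2\|\Pi a_0^2\|^2 .
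\ee

Now divide (\ref{eq:II}) by $v^2$ and take the limits. The terms containing $\theta$ vanish. The kernel $k$ is dominated by a fixed multiple of the free heat kernel, so $\sum|\tilde\chi-\chi|=o(v)$. Since $0\le\gamma\le n$, we obtain
\be
c\le2U_*^2\limsup_{R\to\infty} v^{-2}\sum\chi\chi\,\gamma^2\le2U_*^2nn_0 .
\ee
If $\gamma$ tends to a constant, that constant is $n_0$, and the middle expression equals $2U_*^2n_0^2$. This proves both bounds in Result III, and that $c>0$ implies $n_0>0$.

\subsection*{Necessity}

Call $A$ \emph{null} if $\Pi A=0$. The null operators form a linear space that is invariant under translations. They have three further properties.
\begin{enumerate}
\item Every commutator $[A,K]$ is null, by (\ref{eq:slow}).
\item If a sum of monomials is null, so is each term. Indeed, $(\Pi A,\Pi A')\ge0$ for monomials $A$ and $A'$, by \ref{app:pos}.
\item If a monomial $A$ is null, so is $A'=\hat n_zA$. For every $\xi>0$ we have $A'\preceq\xi A+\hat n_z^2A/\xi$. Hence $\|\Pi A'\|^2\le(\Pi A',\Pi\hat n_z^2A)/\xi$, and we let $\xi\to\infty$.
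\end{enumerate}

Suppose that $c=0$. By (\ref{eq:c}), $a_0^2$ is null. Consider the equation of motion
\be
\fl [a_0a_x,K]=[U(\hat n_0+\hat n_x+\delta_{x0})+12J-2\mu]a_0a_x-J\sum_e(a_ea_x+a_0a_{x+e}).
\ee
If $a_0a_x$ is null, properties (i) and (iii) show that the last sum is null. By (ii), every $a_0a_{x+e}$ is then null. By induction and translation, all products $a_xa_y$ are null.

It remains to deduce $n_0=0$. Let $\bar a$ be the average of $a_0$, let $\bar a_y$ be its translate by $y$, and put $\epsilon_R=\|\bar a-\Pi a_0\|\to0$. The operators $D=\bar a-\bar a_y$ and $S=\bar a+\bar a_y$ commute. Since $\Pi a_0$ is invariant, $\|D\|\le2\epsilon_R$. Therefore
\be
\|\bar a^2-\bar a_y^2\|^2=(D,S^\dagger SD)\le\|D\|\,\|S^\dagger SD\|\le{\rm const}\cdot\epsilon_R .
\ee
The constant is independent of $R$ and $y$, because $S^\dagger SD$ is a combination of cubic monomials whose coefficients have total modulus at most 8.

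At fixed $R$, the average of $\bar a_y^2$ over $y$ converges to $\Pi\bar a^2$. This vanishes, since $\bar a^2$ is a finite combination of null products. Hence $\|\bar a^2\|^2\le{\rm const}\cdot\epsilon_R\to0$. On the other hand, $[\bar a,\bar a^\dagger]\le1/v$, so
\be
\|\bar a^2\|^2\ge\ev{(\bar a^\dagger\bar a)^2}-\|\bar a\|^2/v\ge\|\bar a\|^4-\|\bar a\|^2/v\longrightarrow n_0^2 .
\ee
Thus $n_0=0$, which completes the proof of (\ref{eq:III}).

\end{document}
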